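# The Power of Separable Computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a quantum computation can be hard to simulate although its state is never entangled. We consider circuits, with qubit resets, whose density matrix is fully separable after every gate. If the decisional Diffie–Hellman problem on elliptic curves needs exponential time, then no classical polynomial-time algorithm decides with bounded error whether such a circuit accepts. In the query model we need neither an assumption nor resets: three quantum queries, with no entanglement and no discord, replace exponentially many classical ones.

## 1 Introduction

Dal Lago, Faggian, Hasuo and Yoshimizu [1] extend the token machines of the Geometry of Interaction with synchronization points and with a quantum register shared by all tokens. Both devices are motivated by entanglement, which they regard, following Jozsa [2], as a source of quantum efficiency. This suggests a converse. If the register never becomes entangled, each token should be able to carry its own qubit, and the machine should be easy to run on a classical computer.

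For pure states this is a theorem of Jozsa and Linden [3]. But programs measure and discard qubits, so their state is a density matrix, and absence of entanglement then means *separability*. Jozsa and Linden left open whether separable computations can be simulated efficiently, and Aaronson included the question among his ten challenges for quantum computing theory [4].

We give a negative answer under a standard cryptographic assumption. Let SEP be the following promise problem, defined precisely in Section 2. Given a circuit whose state is fully separable after every gate, decide whether it accepts with probability at least $2/3$ or at most $1/3$.

**Theorem 1.1 (Main Theorem).** *Suppose that SEP has a bounded-error classical polynomial-time algorithm. Then the decisional Diffie–Hellman problem (DDH) in elliptic curve groups of $m$-bit prime order can be solved classically, with advantage $\Omega(1/m)$, in time $2^{O(m/\log\log m)}$.*

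The best known attacks on suitable curves take time about $2^{m/2}$, and exponential hardness of DDH is an established assumption [24]. Some assumption is unavoidable at present, because SEP can be solved in polynomial space.

We contribute three things:

- An unconditional exponential separation in the query model, by a unitary algorithm whose state is always diagonal in a product basis (Section 2).
- A combinatorial criterion for separability, and a way to compute that respects it gate by gate (Section 3).
- Separable circuits of size $2^{O(m/\log\log m)}$ for a key recovery problem that is classically as hard as DDH (Sections 4 and 5).

## 2 Token Machines and Separable Registers

*Circuits.* A circuit starts from $|0\cdots0\rangle$ and applies gates of the following kinds:

- Hadamard, NOT, CNOT and Toffoli gates;
- the phase gates $\mathrm{diag}(1,e^{\pm2\pi i/2^j})$ and their controlled versions;
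- measurement of one qubit in the computational basis;
- reset of one qubit to $\mathrm{diag}(1-p,p)$, for a rational $p$.

It accepts if its first qubit is finally measured to be $1$. Once the required unitaries are admitted as constants, a circuit can be written as a closed Boolean term of the linear quantum $\lambda$-calculus of [1]. Its density matrix is the register of the token machine, averaged over the measurement outcomes obtained so far.

*Separability.* An operator is *separable* if it is a nonnegative combination of tensor products of one-qubit states. A circuit is *separable* if the density matrix of all its qubits is separable after every gate. No approximation is allowed.

One might try to simulate such a circuit by sampling a product state and following it. This fails because a gate can entangle every term of a mixture while leaving the mixture separable.

**An Example.** For $f:\{0,1\}^n\to\{0,1\}$, let $D_f=\sum_x(-1)^{f(x)}|x\rangle\langle x|$. Let $H$ be the Hadamard transform on $n$ qubits. In the *commutation problem* we have oracles for $f$ and $h$, and we are promised that
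$$D_f\,(HD_hH)=(-1)^b\,(HD_hH)\,D_f .$$
The task is to find the bit $b$.

**Theorem 2.1 (Queries).** *A unitary algorithm with three queries solves the commutation problem with certainty. At every step its state is diagonal in a product basis that is independent of $f$ and $h$. For odd $n$, every bounded-error classical algorithm needs $\Omega(2^{n/4})$ queries.*

**Proof.** Start with one qubit in $|0\rangle$ and $n$ maximally mixed qubits. Add $h$ to the first qubit, apply $H$, $D_f$ and $H$ to the others, and add $h$ again. The state is always $2^{-n-1}(I+Z\otimes M)$, where $M$ is successively
$$I,\quad D_h,\quad HD_hH,\quad(-1)^bHD_hH,\quad(-1)^bD_h,\quad(-1)^bI .$$
The first qubit thus ends in $|b\rangle$. Each state, including those between individual Hadamard gates, is diagonal in a product of $Z$- and $X$-eigenbases. As usual, $D_f$ costs one ordinary query on an ancilla $|-\rangle$.

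For the lower bound, let $n=2d+1$ and split vectors into blocks of lengths $1,d,d$. Choose an invertible matrix $P$ over $\mathbb F_2$ and functions $F,G:\{0,1\}^d\to\{0,1\}$ uniformly at random. Put
$$f(x)=bu_0+F(u_1)\quad\text{for }Px=(u_0,u_1,u_2),$$
$$h(y)=v_0+G(v_2)\quad\text{for }P^{-\mathsf T}y=(v_0,v_1,v_2).$$
Conjugation by $|x\rangle\mapsto|Px\rangle$ turns $D_f$ into $Z^b\otimes D_F\otimes I$ and $HD_hH$ into $X\otimes I\otimes HD_GH$. So the promise holds.

Consider an algorithm making $N$ distinct queries. Its answers can be coupled with independent fair coins until two $f$-queries share $u_1$ or two $h$-queries share $v_2$. When the answers are fair coins, the queries are independent of $P$, and each pair collides with probability below $2^{-d}$. For both values of $b$, the transcript is therefore within $\binom N2 2^{-d}$ of the same distribution. Hence $N=\Omega(2^{d/2})$. ∎

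**From Oracles to Gates.** The example is a variant of Simon's problem [15], and it has no known explicit instances. For the Main Theorem we start instead from Shor's period finding [16]. To learn a period $s$, it suffices to keep the coherence between the branches $x$ and $x+s$. We proceed in three steps.

First, we suppress the other coherences without knowing $s$. We randomize the Fourier input, keep only an encryption of its inner product with $s$, and erase the randomness.

Second, we hide the remaining coherence in white noise. The amount of noise needed is exponential in the Hamming distance between the two branches. We therefore encode the whole computation so that this distance stays $o(m)$.

Third, we recover the signal. Most of the noise carries a tag that becomes locally readable at the end of the computation. A classical decoding algorithm removes the rest.

**Some Related Work.** Vidal [5] extended the pure-state simulation to states of small Schmidt rank. Van den Nest [6] showed that universal computation is possible with small, but nonzero, entanglement entropy. Sufficiently noisy states are separable [7], but diluting Shor's algorithm in the direct way costs exponentially many repetitions [8].

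Biham et al. [9] obtained a small informational advantage from one query on a separable state. Kenigsberg, Mor and Ratsaby [10] obtained a linear query advantage without entanglement, and asked whether an exponential one can be ruled out. Theorem 2.1 shows that for mixed states it cannot. Eastin [11] studied the simulation of discord-free circuits with one- and two-qubit gates. Yoganathan and Cade [13] proposed a simulation for the separable controlled-unitary circuits of the one clean qubit model [12], a case that Mansell [14] has recently reopened. We know of no published superpolynomial separation for a bounded-error decision problem.

We borrow several tools:

- The decomposition in Lemma 3.1 is of the kind used by Dür and Cirac [17] for noisy GHZ states.
- Proposition 3.3 combines the interpolation method of Cook and Mertz [18] with the Hamming-code storage of Rivest and Shamir [19].
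- Section 4 adapts the circular-secure encryption of Boneh, Halevi, Hamburg and Ostrovsky [20].
- The two branches act like the two parties in the homomorphic secret sharing of Boyle, Gilboa and Ishai [21].
- The decoder is a form of the Blum–Kalai–Wasserman algorithm [22].

## 3 A Criterion for Separability

### 3.1 Loads

For bit strings $x,x'$ of equal length, let $[x,x']$ be the subcube of strings that agree with $x$ wherever $x$ and $x'$ agree. The *load* of an operator $M$ on qubits is
$$\mathrm{ld}(M)=\max_v\sum_{x,x'\,:\;v\in[x,x']}|M_{x,x'}| .$$
The load is subadditive and depends only on the moduli of the entries. It is unchanged by tensoring with $I$ or with $|0\rangle\langle0|$.

**Lemma 3.1 (Criterion).** *If $M$ is Hermitian and $\mathrm{ld}(M)\le1$, then $I+M$ is separable.*

**Proof.** Let $x\ne x'$ differ on the set of positions $\Delta$, and let $|\zeta|=1$. Consider the product vector with factors $|x_i\rangle+\zeta_i|x'_i\rangle$ for $i\in\Delta$ and $|x_i\rangle$ elsewhere. Choose the phases $\zeta_i$ uniformly subject to $\prod_i\zeta_i=\bar\zeta$, and average the outer product of this vector with itself. The only surviving off-diagonal entries are those between $x$ and $x'$. Hence
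$$\sum_{v\in[x,x']}|v\rangle\langle v|+\zeta|x\rangle\langle x'|+\bar\zeta|x'\rangle\langle x|$$
is separable.

For each unordered pair $\{x,x'\}$ with $M_{x,x'}\neq0$, take this operator with weight $|M_{x,x'}|$ and with $\zeta$ the phase of $M_{x,x'}$. Subtracting all of them from $I+M$ leaves a diagonal matrix whose entries are at least $1-\mathrm{ld}(M)\ge0$. ∎

**Lemma 3.2 (Stability).** *Let $U$ permute the computational basis.*

1. *If $U|v,0\rangle=|v,\varphi(v)\rangle$, then $U(M\otimes|0\rangle\langle0|)U^\dagger$ has load at most $\mathrm{ld}(M)$.*
2. *If $U|v,r\rangle=|v,r\oplus\varphi(v)\rangle$ and each $\varphi(v)$ has Hamming weight at most one, then $U(M\otimes I)U^\dagger$ has load at most $4\,\mathrm{ld}(M)$.*

**Proof.** In (1), each entry of $M$ gives one entry of the result, whose subcube projects onto the old one. In (2), the entry $M_{v,v'}$ gives one entry for each $r$. If its subcube contains $(v^\circ,r^\circ)$, then $v^\circ\in[v,v']$, and $r$ agrees with $r^\circ$ outside the supports of $\varphi(v)$ and $\varphi(v')$. This leaves at most four values of $r$. ∎

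A *flip* negates one qubit if a formula in some other qubits is true. A formula of depth $d$ can be evaluated into $O(d)$ clean scratch qubits with $2^{O(d)}$ gates: at each node, evaluate the children, apply a gate, and uncompute the children. We implement a flip by such an evaluation, one CNOT onto the target, and the reverse evaluation. By Lemma 3.2(1), the load during a flip is at most the larger of the loads before and after it.

### 3.2 Computing on Mixed Memory

A *word circuit* is a circuit whose wires carry $w$-bit words. Its gates are arbitrary functions from two words to one word, given by tables. Its output is the first bit of its last gate. We allow the tables to be stored in classical qubits, which are used only as controls.

**Proposition 3.3 (Phases).** *Let a word circuit with $K$ gates compute $\Phi$. Put $\ell=\lceil K\log_2 2w\rceil+1$, and assume $K\ell\le w$. There is a unitary circuit with $2^{O(w)}$ gates, using a register $B$ and a register $S$ of $O(w)$ scratch qubits, such that:*

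1. *it maps $|x\rangle|r\rangle_B|0\rangle_S$ to $(-1)^{\Phi(x)}|x\rangle|r\rangle_B|0\rangle_S$;*
2. *each of its prefixes maps $M\otimes I_B\otimes|0\rangle\langle0|_S$ to an operator of load at most $4^w\,\mathrm{ld}(M)$.*

*Here $M$ is any operator on the input and on further qubits that the circuit does not touch.*

**Proof.** Let $\mathbb F=\mathrm{GF}(2^\ell)$. Number the gates in topological order, and let $F_j:\mathbb F^{2w}\to\mathbb F^w$ be the multilinear extension of gate $j$.

A *block* consists of $2^w$ qubits indexed by $\{0,1\}^w$. Its *value* is the XOR of the indices at which it holds $1$. Negating qubit $u$ thus adds $u$ to the value. The register $B$ has $\ell$ blocks for each gate $j$. Their values are the coordinates, in a fixed basis of $\mathbb F$ over $\mathbb F_2$, of a vector $r_j\in\mathbb F^w$.

Fix an $\mathbb F_2$-linear map $\pi:\mathbb F\to\mathbb F_2$ with $\pi(1)=1$. For each $\lambda\in\mathbb F\setminus\{0\}$, make the following pass.

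- For $j=1,\dots,K$, add $\lambda^{-1}F_j(v,v')$ to $r_j$. Here $v$ and $v'$ correspond to the two inputs of gate $j$. Each is an input word, or is $v_i=\lambda r_i$ for an already updated register $r_i$.
- Apply the sign $(-1)^{\pi((v_K)_1)}$. The exponent is linear in the bits of $B$, so this is a product of $Z$ gates.
- Undo the additions in reverse order.

If $r_j^0$ is the initial value, then $v_j=\lambda r_j^0+F_j(v,v')$. By induction, $v_j$ is a polynomial in $\lambda$ of degree at most $(2w)^j$, whose value at $0$ is the true output of gate $j$. Since $(2w)^K<2^\ell-1$, we have $\sum_{\lambda\ne0}v_K(\lambda)=v_K(0)$. The signs therefore multiply to $(-1)^{\Phi(x)}$.

Each addition updates $\ell$ blocks. To update a block, go through its indices $u$ and flip qubit $u$ if the word to be added equals $u$. This condition has a formula of depth $O(w)$. Indeed, block values are parities of at most $2^w$ bits, and $F_j$ is a sum of $2^{2w}$ terms. Each term is a table entry times a product of $2w$ field elements, which takes depth $O(\log w\log\ell)$. This gives the bounds on size and scratch.

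Signs do not affect the load. Between flips, the permutation in force consists of updates to at most $K\ell$ distinct blocks, the last possibly unfinished. Each update negates at most one qubit of a block that no earlier update in the pass has read. Lemma 3.2 now gives the factor $4^{K\ell}\le4^w$. ∎

### 3.3 Tags

Let $a,k\ge1$, let $Q=4^a$, and let $\Sigma=\{1,2,4,\dots,2^{a-1}\}$. A *digit* is a register of $2a$ qubits holding an element of $\mathbb Z_Q$. Let $\Gamma(x)=x\oplus\lfloor x/2\rfloor$ be the Gray code.

**Lemma 3.4.** *For $s\in\Sigma$ and $v\in\{0,1\}^{2a}$, at most $12$ elements $x\in\mathbb Z_Q$ satisfy $v\in[\Gamma(x),\Gamma(x+s)]$.*

**Proof.** Let $s=2^i$. Adding $s$ negates bits $i,\dots,p$ of $x$, where $p$ is the first position from $i$ upwards that holds $0$, or the top position if there is none. Thus $\Gamma(x)$ and $\Gamma(x+s)$ differ only at position $p$ and, if $i>0$, at position $i-1$. Given $p$, there are at most four possible $x$.

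If $p$ is neither $i$ nor the top position, then $p-1$ is the first position from $i$ upwards at which $\Gamma(x)$, and hence $v$, holds $1$. So $p$ has at most three values. ∎

Shifting $k$ digits could therefore give load $12^k$. We reduce this by attaching a hash value to each branch. A *tagging* is a family of tables $\theta_i:\mathbb Z_Q\to\mathbb F_2^{12k}$, for $1\le i\le k$. For $J\subseteq\{1,\dots,k\}$ and $x\in\mathbb Z_Q^J$, write $\theta(x)=\sum_{i\in J}\theta_i(x_i)$.

Put $\Lambda=4^{3a+38}$. A tagging is *good* if the following holds for all $J$, all $s\in\Sigma^J$, all strings $(v_i)_{i\in J}$ and all $\alpha,\alpha',v\in\mathbb F_2^{12k}$: at most $\Lambda$ vectors $x\in\mathbb Z_Q^J$ satisfy both
$$v_i\in[\Gamma(x_i),\Gamma(x_i+s_i)]\quad\text{for all }i\in J,\tag{1}$$
$$v\in[\alpha+\theta(x),\ \alpha'+\theta(x+s)].\tag{2}$$

**Lemma 3.5 (Tags).** *A uniformly random tagging is good with probability at least $1-2^{-k}$.*

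**Proof.** Let $r=3a+38$. Let $\chi(x)\in\mathbb F_2^{J\times\mathbb Z_Q}$ be the indicator vector of the table entries used by $\theta(x)$. The three maps
$$x\mapsto\chi(x),\qquad x\mapsto\chi(x+s),\qquad x\mapsto\chi(x)+\chi(x+s)$$
are injective, the last because $2s_i\ne0$ in $\mathbb Z_Q$.

From any set of more than $4^r$ vectors $x$, we can therefore choose $r$ for which the $2r$ vectors $\chi(x),\chi(x+s)$ are linearly independent. Indeed, after $j<r$ choices their span has $4^j$ elements and excludes at most $3\cdot4^j$ candidates.

For a fixed such $r$-tuple, the $2r$ hash values are independent and uniform. All its members then satisfy (2) with probability $(3/4)^{12kr}$. By Lemma 3.4, at most $12^{kr}$ tuples satisfy (1). There are at most $2^ka^kQ^k2^{36k}\le2^{(3a+37)k}$ choices of $J,s,(v_i),\alpha,\alpha',v$. Since $12\,(3/4)^{12}<1/2$, the failure probability is at most $2^{(3a+37)k-kr}=2^{-k}$. ∎

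## 4 A Key Recovery Problem

*Groups.* An *elliptic curve group* is a subgroup $\mathbb G=\langle g\rangle$, of $m$-bit prime order $q$, of an elliptic curve over a prime field with $O(m)$-bit elements. Points are encoded uniquely by their affine coordinates. DDH is the problem of distinguishing $(g^\alpha,g^\beta,g^{\alpha\beta})$ from a uniform triple.

We need one fact about arithmetic: for $\sqrt m\le w\le m$, the group operation has word circuits with $(2m/w)^{O(1)}$ gates, constructible in time $2^{O(w)}$. The group law uses constantly many field operations and tests. Schoolbook multiword arithmetic and Barrett reduction handle all of them except inversion.

For inversion we use the algorithm of Bernstein and Yang [23]. It obtains the inverse from the transition matrices of $O(m)$ division steps. The matrix of $u$ consecutive steps is $2^{-u}$ times an integer matrix with $O(u)$-bit entries. This matrix, and the new value of an $O(\log m)$-bit counter, depend only on the old counter and the lowest $u$ bits of two operands. Taking $u=\Theta(w)$ gives $O(m/w)$ table lookups, each followed by multiword arithmetic.

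*Parameters.* Throughout, $m$ is large and logarithms are binary. For a constant $\gamma\in(0,1/2)$, to be fixed in Section 5.1, put
$$w=\lceil m^{1-\gamma}\rceil,\qquad a=\Big\lfloor\frac\gamma2\log m\Big\rfloor,\qquad k=\Big\lceil\frac{2m}{\log a}\Big\rceil .$$
Define $Q,\Sigma,\Lambda$ as in Section 3.3. Then $Q$ and $\Lambda$ are polynomially bounded in $m$, and
$$k=\Theta(m/\log\log m),\qquad w2^a=o(k),\qquad|\Sigma|^k\ge q^2 .$$

*Instances.* For $z\in\mathbb G^{k+1}$ and $u\in\mathbb Z^{k+1}$, write $z[u]=\prod_{i=0}^kz_i^{u_i}$. Choose a *key* $s\in\Sigma^k$ and elements $h_1,\dots,h_k\in\mathbb G$ uniformly. Put $\sigma=(1,s)$ and $h_0=\prod_{i\ge1}h_i^{-s_i}$, and define
$$\mathrm{Enc}(t;r)=(g^th_0^r,\ h_1^r,\ \dots,\ h_k^r).$$
Then $\mathrm{Enc}(t;r)[\sigma]=g^t$. Multiplying ciphertexts coordinatewise adds both arguments.

The *instance* consists of $h_0,\dots,h_k$ and the ciphertexts $C_j=\mathrm{Enc}(s_j;r_j)$ for $1\le j\le k$, with independent uniform $r_j\in\mathbb Z_q$. The problem is to find $s$.

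**Proposition 4.1 (Hardness).** *A classical algorithm that finds $s$ with probability at least $1/2$ yields, with polynomial overhead, a DDH distinguisher with advantage $\Omega(1/k)$.*

**Proof.** Coordinates $1,\dots,k$ of $C_l$, together with $s$, determine its coordinate $0$ through the equation $C_l[\sigma]=g^{s_l}$. For $0\le j\le k$, define hybrid $j$ as follows. Multiply coordinate $l$ of $C_l$ by $g$ for every $l\le j$, and recompute coordinate $0$ from this equation. Let $P_j$ be the success probability in hybrid $j$. Thus $P_0\ge1/2$.

In hybrid $k$, coordinate $0$ of $C_l$ is $h_0^{r_l}$. The input then depends on $s$ only through $h_0$, so $P_k\le q/|\Sigma|^k\le1/q$.

Given a challenge $(g^\alpha,g^\beta,Z)$, choose $s$, an index $j\in\{1,\dots,k\}$ and a bit $b$ uniformly. Put $h_j=g^\alpha$, and $h_i=g^{\alpha_i}$ with known uniform $\alpha_i$ for the other $i\ge1$. Give $C_j$ the coordinates $(g^\beta)^{\alpha_i}$ at these $i$, and $Zg^b$ at $j$. Compute $h_0$ and coordinate $0$ of $C_j$ from $s$, and generate the other ciphertexts as in hybrid $j$. Guess that $b=0$ exactly when the algorithm finds $s$, and accept if the guess is right.

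If $Z=g^{\alpha\beta}$, the input is hybrid $j-1+b$, and we accept with probability $\frac12+\frac{P_0-P_k}{2k}$. If $Z$ is uniform, we accept with probability $\frac12$. ∎

## 5 Computing without Entanglement

### 5.1 The Circuit, Formally

Fix an instance and a tagging. Let $\omega=e^{2\pi i/Q}$, $L=4kQ^5$ and $T=2kL$. Let $\nu$ be the distribution of $e_1+\dots+e_k-\tau$, where the $e_i$ are uniform on $\{0,\dots,L-1\}$, $\tau$ is uniform on $\{0,\dots,T-1\}$, and all are independent.

Digits are identified with integers in $\{0,\dots,Q-1\}$, and $\langle y,s\rangle$ is the integer inner product. Since $0\le e_1+\dots+e_k+\langle y,s\rangle<T$, we have
$$\nu(-\langle y,s\rangle)=1/T\quad\text{for every }y.\tag{3}$$

For $z\in\mathbb G^{k+1}$ and a bit string $\xi$ as long as the encoding of a point, define
$$\Phi_{z,\xi}(c,x)=\xi\cdot z[(c,x)]\bmod2\qquad(c\in\{0,1\},\ x\in\{0,\dots,Q-1\}^k).$$
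To compute it, pack $c$ and the Gray-coded digits into $O((m/w)\log m)$ words. Look up the partial product belonging to each word, multiply these products in $\mathbb G$, and take the inner product with $\xi$. This is a word circuit with $K\le((m/w)\log m)^{O(1)}$ gates, in which only the tables depend on $z$ and $\xi$. The exponent is an absolute constant, so we can fix $\gamma$ small enough that Proposition 3.3 applies.

The circuit consists of independent *rounds*, followed by classical decoding. A round has a control qubit $c$, a register $X$ of $k$ digits, a tag register $A$ of $12k$ qubits, and the registers $B,S$ of Proposition 3.3. Its noise level is governed by
$$p=\varepsilon\,2^{-12k},\qquad\varepsilon^{-1}=32\,T\Lambda Q^4\,4^w\,2^{|S|}=2^{O(w)} .$$
A round has five stages.

1. **Prepare.** Take one of two branches.
   - *Signal*, with probability $p$. Choose $y\in\{0,\dots,Q-1\}^k$ and $r\in\mathbb Z_q$ uniformly, and choose $e\sim\nu$. Put $c$ in $(|0\rangle+\omega^e|1\rangle)/\sqrt2$ and $X$ in $|y\rangle$. Set $A$ and $S$ to zero, and make $B$ maximally mixed. Compute $z=\mathrm{Enc}(e;r)\prod_jC_j^{y_j}$.
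   - *Noise*, with probability $1-p$. Make $c,X,A,B,S$ maximally mixed. Compute $z=\mathrm{Enc}(t;r)$ for uniform $t\in\{-T,\dots,T-1\}$ and $r\in\mathbb Z_q$.

   Choose $\xi$ uniformly. Keep $z$, $\xi$ and the tables of $\Phi_{z,\xi}$ in classical qubits. Reset all other work qubits, including the record of the branch.
2. **Open.** For each digit $i$ in turn, apply the Fourier transform $|y\rangle\mapsto Q^{-1/2}\sum_x\omega^{xy}|x\rangle$, then apply $\Gamma$, and then add $\theta_i(x_i)$ to $A$ by flips.
3. **Phase.** Apply $(-1)^{\Phi_{z,\xi}(c,x)}$ by Proposition 3.3.
4. **Close.** For each digit in turn, undo its opening and measure its qubits.
5. **Read.** Apply a Hadamard gate to $c$, and measure $c$ and $A$. The *sample* is $(y,\eta)$, where $y$ is now the measured value of $X$ and $\eta=(-1)^c$. It is *kept* if $A=0$.

A round has size $2^{O(w)}$, and its description does not use $s$. Biased resets sample all the distributions above exactly.

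In the signal branch, $z$ is a fresh encryption of $t=e+\langle y,s\rangle$, and $|t|<T$. So in both branches, once $t$ is given, $z$ has the same distribution and is independent of the quantum registers. The signal state of $c,X$, weighted by the probability of $t$, is $N_t/(2Q^k)$, where
$$N_t=\sum_{c,c'}\omega^{(c-c')t}\,|c\rangle\langle c'|\otimes\sum_y\nu(t-\langle y,s\rangle)\,\omega^{-(c-c')\langle y,s\rangle}\,|y\rangle\langle y| .\tag{4}$$
The Fourier transform turns $\sum_y\omega^{-\langle y,s\rangle}|y\rangle\langle y|$ into the cyclic shift by $s$. The next lemma shows that the factor $\nu$ disturbs this only slightly.

**Lemma 5.1 (Smoothness).** *For each $t$ we can write $\nu(t-\langle y,s\rangle)=\sum_{Y\subseteq\{1,\dots,k\}}f_Y(y)$, where $f_Y$ depends only on the digits in $Y$ and*
$$\sum_YQ^{3|Y|}\,\|f_Y\|_\infty\le2 .$$

**Proof.** Let $\nabla\nu(t)=\nu(t)-\nu(t-1)$. The difference of the uniform distribution on $L$ consecutive integers has $\ell^1$-norm $2/L$. Hence $\|\nabla^j\nu\|_\infty\le(2/L)^j$ for $j\le k$. For integers $u\ge0$, Newton's formula gives
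$$\nu(t-u)=\sum_{j<k}\binom uj(-\nabla)^j\nu(t)+R(u),\qquad|R(u)|\le\binom uk\Big(\frac2L\Big)^k .$$
Take $u=\langle y,s\rangle\le kQ^2$. By Vandermonde's identity, $\binom uj$ is the sum of the products $\prod_i\binom{y_is_i}{j_i}$ with $\sum_ij_i=j$. Each product depends on at most $j$ digits, and their supremum norms add up to at most $\binom{kQ^2}j$.

The terms of order $j$ thus contribute at most $(Q^3\cdot kQ^2\cdot2/L)^j=2^{-j}$. The remainder, assigned to $Y=\{1,\dots,k\}$, contributes at most $2^{-k}$. ∎

### 5.2 Separability

**Theorem 5.2 (Separability).** *For every instance and every good tagging, the state of a round is separable after every gate.*

**The Proof.** Stage 1 consists of classical computation, classically controlled one-qubit gates on $c$, and resets. All its states are separable. Stage 5 consists of one-qubit operations. It remains to treat Stages 2–4.

Fix $t,z,\xi$. After Stage 1, the state of the quantum registers is proportional to $I+\mu M$, where
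$$M=N_t\otimes|0\rangle\langle0|_A\otimes I_B\otimes|0\rangle\langle0|_S,\qquad\mu=\frac{2Tp\,2^{12k+|S|}}{1-p}\le4T\varepsilon\,2^{|S|}.$$
Stages 2–4 use only unitaries and measurements, so they preserve $I$. We show that the load of $M$ never exceeds $8\Lambda Q^44^w$. By the choice of $\varepsilon$, Lemma 3.1 then applies. The full state is a mixture of these states, each tensored with a basis state of the classical qubits, so it is separable too.

Use Lemma 5.1 to split (4) into terms, and consider the term of $f_Y$ as an operator on $c,X,A$.

*Between digits.* Consider a moment at which no digit is being opened or closed and Stage 3 is not in progress. Let $J$ be the set of open digits. For $i\in J$, write the row and column contents of digit $i$ as $u_i=\Gamma(x_i)$ and $u'_i=\Gamma(x'_i)$. We claim that the entry at $((c,u,\alpha),(c',u',\alpha'))$ has modulus at most $Q^{|Y|}\|f_Y\|_\infty$, and vanishes unless:

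- (i) $u_i=u'_i$ for $i\notin J\cup Y$;
- (ii) $x_i-x'_i\equiv(c-c')s_i\pmod Q$ for $i\in J\setminus Y$;
- (iii) $\alpha=\sum_{i\in J}\theta_i(x_i)$ and $\alpha'=\sum_{i\in J}\theta_i(x'_i)$.

For fixed $c,c'$, the initial term is a tensor product. One factor acts on the digits in $Y$ and has operator norm at most $\|f_Y\|_\infty$. On each other digit the factor is $\mathrm{diag}(\omega^{-(c-c')s_iy_i})$, which the Fourier transform turns into the shift in (ii). Gray coding and tagging only relocate entries. This proves the claim in Stage 2, even without the factor $Q^{|Y|}$.

Stage 3, taken as a whole, changes only signs. When digit $i$ is closed, the measurement enforces $u_i=u'_i$. Each new entry is $1/Q$ times a sum of old entries with coefficients of modulus one. At most $Q$ of these are nonzero if $i\notin Y$, and at most $Q^2$ if $i\in Y$. The claim follows in Stage 4.

*Within a digit.* Suppose digit $j$ is being opened or closed. By Lemma 3.2(1), we may ignore the moments inside a flip. Conditions (i) and (ii) still hold for $i\ne j$. Condition (iii) holds with the contributions of digit $j$ replaced by fixed functions of $u_j$ and of $u'_j$. The bound on the moduli grows by at most $Q^2$, because a channel on one digit has matrix coefficients of modulus at most one.

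*Counting.* In either situation, fix a string and count the nonzero entries whose subcube contains it. There are $4$ choices for $c,c'$, and at most $Q^{2|Y|+2}$ choices for the digits in $Y\cup\{j\}$. The other digits outside $J$ are then determined by (i).

If $c=c'$, the other open digits are determined by (ii). If $c\ne c'$, they satisfy (1) and (2), after exchanging rows and columns if necessary, with offsets $\alpha,\alpha'$ given by the digits already chosen. Since the tagging is good, they have at most $\Lambda$ values. Finally, (iii) determines the tags.

The term therefore has load at most $4\Lambda Q^{3|Y|+4}\|f_Y\|_\infty$. Summing over $Y$ gives $\mathrm{ld}(M)\le8\Lambda Q^4$ throughout Stages 2 and 4. During Stage 3, Proposition 3.3 gives $\mathrm{ld}(M)\le8\Lambda Q^44^w$. ∎

### 5.3 Soundness

Call $(y,\eta)$ a *$\delta$-sample* if $y$ is uniform in $\mathbb Z_Q^k$, $\eta\in\{\pm1\}$, and
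$$\mathbb E[\eta\mid y]=\delta\cos(2\pi\langle y,s\rangle/Q).$$
Let $\kappa=\prod_i(1-s_i/Q)$. Since $s_i/Q\le2^{-a-1}$, and $1-x\ge4^{-x}$ on $[0,1/2]$, we have $\kappa\ge2^{-k/2^a}$.

**Lemma 5.3 (Samples).** *Fix $s$. On average over the instance, the sample produced by the signal branch is within statistical distance $16T/q$ of a $(\kappa/T)$-sample.*

**Proof.** In the signal branch, the Gray coding and the tags cancel. Let $\rho_t$ be $N_t/(2Q^k)$ after the Fourier transforms. Its term $f_Y$ has at most $4Q^{k+|Y|}$ nonzero entries, each of modulus at most $\|f_Y\|_\infty/(2Q^k)$. By Lemma 5.1, the moduli of all entries of $\rho_t$ add up to at most $4$.

Average Stage 3 over $\xi$ and over $z=\mathrm{Enc}(t;r)$. This multiplies the entry at $((c,x),(c',x'))$ by $\Pr_r[z[u]=1]$, where $u=(c-c',x-x')$ is an integer vector. We have
$$z[u]=g^{tu_0}\Big(\prod_{i\ge1}h_i^{\,u_i-u_0s_i}\Big)^r .$$
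There are three cases.

- If $u=0$, the multiplier is $1$.
- If $u=\pm\sigma$, it is $1$ for $t=0$ and $0$ otherwise, since $|t|<q$.
- For any other $u$, some exponent $u_i-u_0s_i$ is nonzero and has modulus below $2Q<q$. The product in parentheses is then uniform over the choice of instance, so the multiplier has mean at most $2/q$.

The trace norm is at most the sum of the moduli of the entries. Deleting the entries of the third kind, for all $t$, therefore changes the state by at most $2T\cdot4\cdot2/q$ in expected trace norm.

The diagonal of $\sum_t\rho_t$ is uniform, since every pure state in this mixture has amplitudes of equal modulus. By (3) and (4), what remains is
$$\frac1{2Q^k}\Big(I+\frac1T\sum_x\big(|1,x+s\rangle\langle0,x|+|0,x\rangle\langle1,x+s|\big)\Big),$$
where $x$ ranges over the $\kappa Q^k$ vectors with $x_i+s_i<Q$ for all $i$. Measure $c$ in the Hadamard basis and $X$ in the Fourier basis. The outcome $(y,\eta)$ has probability
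$$\frac1{2Q^k}\Big(1+\eta\,\frac\kappa T\cos\frac{2\pi\langle y,s\rangle}Q\Big),$$
as required. ∎

The signal branch always ends with $A=0$. The noise branch does so with probability $2^{-12k}$, and its sample is uniform. So a round is kept with probability at least $2^{-12k}$, and a kept round comes from the signal branch with probability at least $\varepsilon/2$.

Up to the error in Lemma 5.3, kept samples are therefore $\delta$-samples with $\delta\ge\varepsilon\kappa/(2T)$. Our parameters give
$$(\delta/2)^{2^a}\ge2^{-k-O(w2^a)}=2^{-O(k)}.\tag{5}$$
This is where the tags are needed: the factor $2^{-12k}$ affects the number of rounds, but not $\delta$.

**Lemma 5.4 (Decoding).** *Under (5), a classical algorithm finds $s$ with probability $1-o(1)$ from $2^{O(k)}$ independent $\delta$-samples, in time $2^{O(k)}$.*

**Proof.** To find $s_j$, split the other coordinates into $a$ groups of size at most $\lceil k/a\rceil$. Each group takes at most $Q^{\lceil k/a\rceil}\le4^{k+a}$ values. We eliminate the groups one at a time.

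After $i$ eliminations we will have independent samples in which $y$ is zero on the eliminated groups and uniform elsewhere, with $\mathbb E[\eta\mid y]=\delta_i\cos(2\pi\langle y,s\rangle/Q)$. Initially $\delta_0=\delta$.

For the next group, form disjoint pairs of samples that agree on it, looking only at that group. Replace each pair by $(y-y',\eta\eta')$. From $N$ samples we obtain at least $(N-4^{k+a})/2$. Conditional on the values in that group, the new samples are independent and their remaining coordinates are uniform.

The product of the two cosines is half the sum of the cosines for $y-y'$ and for $y+y'$. Given $y-y'$, the coordinate $y'_j$ is still uniform, and $2s_j\not\equiv0\pmod Q$. So the second cosine averages to zero, and $\delta_{i+1}=\delta_i^2/2$.

At the end only coordinate $j$ remains, and $\delta_a=2(\delta/2)^{2^a}\ge2^{-O(k)}$. For $v\in\Sigma$, the mean of $\eta\cos(2\pi y_jv/Q)$ is $\delta_a/2$ if $v=s_j$, and $0$ otherwise. By Hoeffding's inequality, $O(m\delta_a^{-2})$ final samples identify $s_j$ except with probability $2^{-m}$. These require $2^a\big(4^{k+a}+O(m\delta_a^{-2})\big)=2^{O(k)}$ initial samples. Repeat for every $j$. ∎

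**Theorem 5.5 (Soundness).** *From an instance and a tagging one can construct, in time $2^{O(m/\log\log m)}$, a circuit that is separable whenever the tagging is good. On a random instance, it outputs $s$ with probability $1-o(1)$.*

**Proof.** Run $2^{O(k)}$ rounds on disjoint qubits, enough to supply Lemma 5.4 with kept samples except with probability $o(1)$. Then run the decoder on the measured bits. Tensor products of separable states are separable, and so are the classical states of the decoder. Separability thus follows from Theorem 5.2.

Given the instance, the rounds are independent. By Lemma 5.3, replacing their outputs by ideal ones costs expected statistical distance $2^{O(k)}T/q$. This is $o(1)$ because $k=o(m)$. Lemma 5.4 concludes the proof. ∎

**Proof of Theorem 1.1.** Given a random instance, draw a random tagging. It is good with probability $1-o(1)$, by Lemma 3.5. For each $j\le k$ and $v\in\Sigma$, modify the circuit of Theorem 5.5 to accept when coordinate $j$ of its output equals $v$.

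By Markov's inequality, with probability $1-o(1)$ over the key and the instance, the original circuit outputs $s$ with probability at least $2/3$. In that case all $ka$ modified circuits satisfy the promise of SEP, and their answers determine $s$.

Run the assumed algorithm on each of them, with its error reduced by repetition and its running time cut off at the polynomial bound. This finds $s$ classically with probability $1-o(1)$, in time $2^{O(m/\log\log m)}$. Proposition 4.1 gives the DDH distinguisher. ∎

## 6 Discussion

**The Size of the Gap.** If DDH needs time $2^{\Omega(m)}$, the same reduction shows that SEP on circuits of size $n$ cannot be solved in time $n^{o(\log\log\log n)}$. This is superpolynomial, but far from the exponential gap of Theorem 2.1. We do not show that separable circuits can perform every efficient quantum computation.

**The Role of Forgetting.** The Main Theorem uses resets: Stage 1 must forget the branch and the randomness behind $z$. Individual runs of the token machine, conditioned on these forgotten outcomes, can be highly entangled. What is separable is the state of all the qubits that the computer still holds. Theorem 2.1 needs no resets. Whether explicit *unitary* separable circuits on mixed product inputs can be simulated remains open.

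## 7 Conclusions

The multi-token machine of [1] synchronizes its tokens in order to account for entanglement. We have shown that joint operations on the register can give a computational advantage even when its density matrix contains no entanglement at any time. In the query model the advantage is exponential and unconditional. For explicit circuits it is superpolynomial if DDH is exponentially hard. Under that assumption, the Jozsa–Linden simulation does not extend to programs that discard information.
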